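\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\I}{\mathbb I}
\newcommand{\dd}{\mathbf d}
\newcommand{\uno}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\lambda}
\newcommand{\da}{^\downarrow}
\newcommand{\op}{^{\rm op}}
\newcommand{\pot}{\mathrm P_\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ind}{ind}
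\newcommand{\pausa}{\medskip\noindent}

\begin{document}

\title{Universally optimal multitasking designs of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Consider a device that performs $m$ tasks in $n$ steps. Task $j$ takes place in $\K^{d_j}$, where $\K=\R$ or $\C$, and receives $r_{ij}\ge0$ channels at step $i$. A design chooses, for each step, a positive operator with a prescribed spectrum on the direct sum of its channels. Benac, Massey, Ruiz and Stojanoff proved that for complex operators of rank one and $r_{ij}=1$ a single design minimizes all joint convex potentials. We prove this for arbitrary spectra, channel numbers and initial data, over both fields. We also show that every non-optimal design is joined to an optimal one by a path along which all strictly convex potentials strictly decrease. Hence local minimizers of such potentials are global, and their spectra depend neither on the potential nor on the field. The optimal spectra are given by a finite recursion, can be computed exactly in polynomial time, and satisfy a closed formula in rank one. For a single task, these results prove the majorization conjecture of Massey, Ruiz and Stojanoff for weighted fusion frames. They also show that the fusion frame potential has no spurious local minimizers, whether or not tight fusion frames exist.
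\end{abstract}

\tableofcontents

\section{Introduction}

Let $\K$ be $\R$ or $\C$. A family $\cF=\{f_i\}_{i=1}^n$ that spans $\K^d$ is called a frame. Its frame operator $S_\cF=\sum_i f_if_i^*$ is invertible, and a vector is recovered from its coefficients through
$$ f=\sum_{i=1}^n\langle f,f_i\rangle\,S_\cF^{-1}f_i\,. $$
This formula is most stable when the eigenvalues of $S_\cF$ are close to one another. Their dispersion is measured by the frame potential $\tr S_\cF^2$ of \cite{BF}, by the mean squared error $\tr S_\cF^{-1}$, and more generally by the potentials $\tr\varphi(S_\cF)$ with $\varphi$ convex. When the norms $\|f_i\|$ are prescribed there is no need to choose among these measures, since one frame minimizes all of them \cite{MR}.

\pausa
Benac, Massey, Ruiz and Stojanoff \cite{BMRS} extended this fact to devices that run several encoding schemes on a shared energy budget. Their $(\alpha,\dd)$-designs are $m$-tuples of families $\cF_j=\{f_{ij}\}_{i=1}^n$ in $\C^{d_j}$ with $\sum_j\|f_{ij}\|^2=\alpha_i$. Their main theorem provides a design whose joint spectrum is majorized by that of every other design. Later they allowed initial data and proved that local minimizers are global \cite{BMRS2}; see \cite{BRR} for the related approximation problem. In these works each step supplies exactly one vector to every task, and the attainable spectra are controlled by the Schur--Horn theorem.

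\pausa
Less is known when a step supplies an operator of higher rank, even for one task. The basic example is a weighted fusion frame, whose frame operator is $\sum_i v_i^2P_i$ for orthogonal projections $P_i$ of prescribed ranks. Its possible spectra are described by the Horn--Klyachko inequalities. Three questions have been raised in this setting.
\begin{itemize}
\item Massey, Ruiz and Stojanoff showed that the minimizers of $\tr S^2+\tr S^{-2}$ share one spectrum. They conjectured that it is the minimum for majorization \cite[Section 7]{MRS12}.
\item The question whether local minimizers of the fusion frame potential are global goes back to \cite[Conjecture 4.3.3]{MRS10}. That paper proves a version for a different notion of distance; see also \cite{HLM}. Needham and Shonkwiler \cite{NS} gave a positive answer for unit weights, provided that a tight fusion frame exists.
\item Massey, Rios and Stojanoff \cite[Remark 4.3]{MRiS1} formulated the problem of approximating a matrix by a sum of unitary orbits, in a strictly convex unitarily invariant norm. They solved it for orbits of rank one in \cite{MRiS2}.
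\end{itemize}

\pausa
In this paper we study a model that contains all these situations. Each step has an arbitrary prescribed spectrum and gives any number of channels, possibly none, to each task. Our main result is Theorem \ref{main}. It states that universally optimal designs always exist, that their spectra are unique and are the same over $\R$ and $\C$, and that every other design can be continuously deformed into an optimal one while strictly decreasing in the majorization order. Initial data are allowed (Corollary \ref{initial}). This answers the first two questions above in the affirmative. For the third, it shows that local minimizers are global and do not depend on the norm.

\pausa
We then compute the optimal spectra by a finite recursion (Theorem \ref{recursion}) and in polynomial time (Theorem \ref{poly}). In rank one we obtain a closed formula that covers the settings of \cite{BMRS,BMRS2} together with arbitrary channel numbers (Theorem \ref{vector}). We do not give a finite-step construction of the designs themselves. They arise as limits of an explicit flow, from almost every starting point.

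\pausa
Our method differs from that of \cite{BMRS} and borrows from the theory of moment maps. The principle that Harder--Narasimhan types control all convex invariant functionals is due to Atiyah and Bott \cite{AB}; see \cite{Kir,HW} for finite-dimensional counterparts. The passage from one transversal intersection to an intersection for all parameters is modeled on Schofield \cite{Sch}, and trace inequalities are drawn from such intersections as in Horn's problem \cite{Ful}. The flow is a coupled form of Brockett's double bracket flow \cite{Bro}; coupled flows on sums of orbits were studied in \cite{LPS}. For one fixed potential, the local convexity theorems of \cite{Sja,OS} offer another approach to comparing local and global minimizers, but they do not relate different potentials. Our proofs do not assume these theories. The external results that we use are stated in Section \ref{prelim}.

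\pausa
After these preliminaries, Section \ref{designs} sets up the model and proves the main results. Section \ref{final} contains the applications and some examples.

\section{Preliminaries}\label{prelim}

We refer to \cite{Bhat} for standard facts of matrix analysis.

\pausa
{\bf Notation and terminology.} We write $\I_n=\{1,\dots,n\}$, $\uno_n=(1,\dots,1)\in\R^n$ and $x_+=\max\{x,0\}$. The set of non-increasing vectors in $\R^n_{\ge0}$ is $(\R^n_{\ge0})\da$. For selfadjoint $A$, $\la(A)$ is its non-increasing list of eigenvalues. The orthogonal projection onto $W$ is $P_W$, and $[A,B]=AB-BA$. If $\K=\R$, ``unitary'' means orthogonal.

Fix dimensions $\dd=(d_j)_{j\in\I_m}$ and task weights $w=(w_j)_{j\in\I_m}\in\R_{>0}^m$. We set
$$ \cH=\bigoplus_{j\in\I_m}\K^{d_j},\qquad \cA=\bigoplus_{j\in\I_m}M_{d_j}(\K),\qquad \tau(X)=\sum_{j\in\I_m}w_j\tr X_j\quad\text{for } X=(X_j)_j\in\cA. $$
The algebra $\cA$ acts on $\cH$ by block diagonal matrices. The setting of \cite{BMRS} has $w=\uno_m$.

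\subsection{Majorization}

\begin{fed}
For selfadjoint $X,Y\in\cA$ we write $X\prec Y$ if $\tau(X)=\tau(Y)$ and
$$\tau\big((X-c)_+\big)\le\tau\big((Y-c)_+\big)\quad\text{for every } c\in\R.$$
The majorization is \emph{strict} if this inequality is strict for some $c$.
\end{fed}

\noindent For $w=\uno_m$ this is the usual majorization between the joint lists of eigenvalues.

\begin{lem}\label{maj}
Let $X,Y\in\cA$ be selfadjoint, and let $I$ be the convex hull of the spectrum of $Y$.
\begin{enumerate}
\item If $X\prec Y$, then the spectrum of $X$ lies in $I$, and $\tau(\varphi(X))\le\tau(\varphi(Y))$ for every convex $\varphi:I\to\R$. The inequality is strict if $\varphi$ is strictly convex and the majorization is strict.
\item If $\tau(\varphi(X))\le\tau(\varphi(Y))$ for every smooth convex $\varphi:\R\to\R$, then $X\prec Y$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Since the traces agree, we also have $\tau((c-X)_+)\le\tau((c-Y)_+)$. Taking for $c$ the endpoints of $I$ locates the spectrum of $X$. Let $c_1<\dots<c_q$ be the points of the two spectra. At these points $\varphi$ agrees with an affine function plus $\sum_{1<k<q}b_k(x-c_k)_+$, where $b_k\ge0$, and $b_k>0$ if $\varphi$ is strictly convex. This gives the inequality. The function $c\mapsto\tau((Y-c)_+)-\tau((X-c)_+)$ vanishes outside $(c_1,c_q)$ and is affine between consecutive points $c_k$. If the majorization is strict, it is therefore positive at some $c_k$ with $1<k<q$.

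2. Use $\varphi(x)=\pm x$ and smooth convex approximations of $(x-c)_+$.
\end{proof}

\subsection{Tools from geometry and optimization}

A critical point of a smooth function is a \emph{strict saddle} if its Hessian has a negative eigenvalue.

\begin{teo}\label{dyn}
Let $f$ be a real analytic function on a compact real analytic Riemannian manifold, and consider the flow $\dot x=-\nabla f(x)$.
\begin{enumerate}
\item Every trajectory converges to a critical point as $t\to+\infty$ \cite{Loj}.
\item Every strict saddle is the limit as $t\to-\infty$ of a non-constant trajectory (by the unstable manifold theorem \cite{Kel}).
\item The points whose trajectories converge to a strict saddle form a null set (\cite[Theorem 2]{Lee}, applied to the time-one map).
\end{enumerate}
\end{teo}

\begin{teo}[{See \cite[Theorem 3.12]{Har}}]\label{elim}
Let $X$ be a complex projective variety and let $G$ be a finite product of complex general linear groups. The projection to $G$ of a Zariski closed subset of $X\times G$ is Zariski closed. In particular, it equals $G$ if it contains a nonempty Euclidean open set.
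\end{teo}

\noindent The next two facts are needed only for Theorem \ref{poly}.

\begin{teo}\label{hives}
\begin{enumerate}
\item The triples $(\la(A),\la(B),\la(A+B))$, with $A,B$ complex selfadjoint of size $N$, form a coordinate projection of an explicit polyhedral cone. This cone is defined by $O(N^2)$ linear conditions in $O(N^2)$ variables, with coefficients $0,\pm1$ \cite{KT}.
\item An exact minimizer of a convex rational quadratic function on a rational polyhedron, when one exists, can be found in polynomial time \cite{KTK}.
\end{enumerate}
\end{teo}

\section{On design problems of arbitrary rank}\label{designs}

\subsection{Modeling the problem}

Let $R=(r_{ij})$ be an $n\times m$ matrix of non-negative integers. For $i\in\I_n$ and $X\in\cA$ put
$$ \cH_i=\bigoplus_{j\in\I_m}(\K^{d_j})^{r_{ij}},\qquad N_i=\dim\cH_i,\qquad \pi_i(X)=\bigoplus_{j\in\I_m}X_j^{\oplus r_{ij}}. $$
The summands $\K^{d_j}$ of $\cH_i$ are the \emph{channels} of step $i$, labeled by the pairs $(j,s)$ with $1\le s\le r_{ij}$. Given a tuple $Z=(Z_i)_{i\in\I_n}$ of operators on the spaces $\cH_i$, let $Z_i^{(j,s)}$ denote their diagonal blocks and define $L(Z)\in\cA$ by
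$$ L(Z)_j=\frac1{w_j}\sum_{i\in\I_n}\sum_{s=1}^{r_{ij}}Z_i^{(j,s)}. $$
The linear map $L$ preserves adjoints, and for $X,Y\in\cA$
\begin{equation}\label{dual}
\tau\big(L(Z)X\big)=\sum_i\tr\big(Z_i\,\pi_i(X)\big),\qquad L\big((\pi_i(X)Z_i\pi_i(Y))_i\big)=X\,L(Z)\,Y.
\end{equation}

\begin{fed}
Let $\alpha=(\alpha_i)_{i\in\I_n}$, where $\alpha_i=(\alpha_{ik})_k\in(\R_{\ge0}^{N_i})\da$.
\begin{enumerate}
\item An \emph{$(\alpha,\dd,R)$-design} is a tuple $\Phi=(A_i)_{i\in\I_n}$, where $A_i$ is a selfadjoint operator on $\cH_i$ with $\la(A_i)=\alpha_i$. The set of designs is denoted by $\cD$.
\item The \emph{frame operator} of $\Phi$ is $S_\Phi=L(\Phi)$. Its \emph{spectra} are $\cM_\Phi=\big(\la((S_\Phi)_j)\big)_{j\in\I_m}$.
\item For $\varphi$ convex on an interval, the \emph{joint potential} $\pot(\Phi)=\tau(\varphi(S_\Phi))$ is defined on the designs for which that interval contains the spectrum of $S_\Phi$.
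\item The design $\Phi$ is \emph{optimal} if $S_\Phi\prec S_\Psi$ for every $\Psi\in\cD$.
\end{enumerate}
\end{fed}

\noindent By Lemma \ref{maj}, a design is optimal exactly when it minimizes every joint convex potential. Let $\cU$ be the product of the unitary groups of the spaces $\cH_i$. It acts transitively on $\cD$ by $U\cdot\Phi=(U_iA_iU_i^*)_i$.

\begin{rem}\label{vectors}
Write $A_i=\sum_kg_{ik}g_{ik}^*$ with mutually orthogonal vectors $g_{ik}\in\cH_i$ such that $\|g_{ik}\|^2=\alpha_{ik}$. The components of these vectors in the channels of task $j$, multiplied by $w_j^{-1/2}$, form a family $\cF_j$ in $\K^{d_j}$ with frame operator $(S_\Phi)_j$. Two cases are worth noting, both with $w=\uno_m$ and all $r_{ij}=1$.
\begin{itemize}
\item If each $\alpha_i$ has one nonzero entry, we get the designs of \cite{BMRS}, with $g_{i1}=(f_{ij})_{j\in\I_m}$.
\item If $m=1$ and $\alpha_i=(v_i^2\uno_{k_i},0,\dots,0)$, we get systems of subspaces of dimensions $k_i$ with weights $v_i$.
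\end{itemize}
Our paths will have the form $U(t)\cdot\Phi$ with $U(0)=I$, and they lift to the paths $U_i(t)g_{ik}$. Hence the statements below on local minimizers also hold when distances are measured between the vectors.
\end{rem}

\noindent We consider the following problems.
\begin{itemize}
\item[P1.] Decide whether optimal designs exist and whether their spectra are unique.
\item[P2.] Recognize the optimal designs from their structure.
\item[P3.] Decide whether strictly convex potentials have other local minimizers.
\item[P4.] Describe the attainable spectra and compute the optimal ones.
\end{itemize}

\subsection{Main results}

Give $\cU$ the Riemannian metric induced by $\operatorname{Re}\sum_i\tr(X_iY_i^*)$. Fix a design $\Phi_0$ and consider the real analytic function
$$ f:\cU\to\R,\qquad f(U)=\tfrac12\,\tau\big(S_{U\cdot\Phi_0}^2\big). $$
For a design $\Phi=(A_i)_i$ we abbreviate $S=S_\Phi$ and $B_i=\pi_i(S)$. We call $\Phi$ \emph{critical} if $[A_i,B_i]=0$ for every $i$. We first show that descending along $f$ improves all convex potentials at once.

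\begin{lem}\label{flow}
A point $U$ is critical for $f$ if and only if the design $U\cdot\Phi_0$ is critical. The flow of $-\nabla f$ induces on $\cD$ the flow
\begin{equation}\label{bracket}
\dot A_i=-\big[A_i,[A_i,B_i]\big],\qquad i\in\I_n.
\end{equation}
Its trajectories satisfy $S_{\Phi(t')}\prec S_{\Phi(t)}$ whenever $t\le t'$.
\end{lem}
\begin{proof}
Let $U\cdot\Phi_0=(A_i)_i$ and let $X=(X_i)_i$ be skew-adjoint. By Eq.~\eqref{dual},
$$ \frac d{dt}f(e^{tX}U)\Big|_{t=0}=\sum_i\tr\big([X_i,A_i]B_i\big)=-\sum_i\tr\big(X_i[A_i,B_i]^*\big). $$
Thus $-\nabla f(U)=([A_i,B_i]U_i)_i$, which gives the first two assertions. Let $\varphi$ be smooth and convex on $\R$. Along the flow,
$$ \frac d{dt}\tau(\varphi(S))=\tau(\varphi'(S)\dot S)=-\sum_i\tr\big([\varphi'(B_i),A_i]\,[A_i,B_i]\big). $$
In an orthonormal eigenbasis of $B_i$, with eigenvalues $b_k$, the $i$-th trace equals
$$ \sum_{k,l}\big(\varphi'(b_k)-\varphi'(b_l)\big)(b_k-b_l)\,|(A_i)_{kl}|^2\ \ge0 . $$
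The last assertion now follows from Lemma \ref{maj}.
\end{proof}

\begin{fed}\label{defind}
Let $\Phi$ be critical. For each $i$ choose an orthonormal basis $(u_{ik})_k$ of $\cH_i$ with $A_iu_{ik}=a_{ik}u_{ik}$ and $B_iu_{ik}=b_{ik}u_{ik}$. Call $(i,k,l)$ \emph{concordant} if $a_{ik}>a_{il}$ and $b_{ik}>b_{il}$. Let $P_\gamma\in\cA$ be the spectral projections of $S$, and put
$$ \cN_\Phi=\bigoplus_{i\in\I_n}\spn_\K\{u_{ik}u_{il}^*:(i,k,l)\text{ concordant}\},\qquad \mathfrak n_\Phi=\bigoplus_{\gamma>\gamma'}P_\gamma\,\cA\,P_{\gamma'}. $$
These spaces do not depend on the bases. The \emph{index} of $\Phi$ is $\ind\Phi=\dim_\K\cN_\Phi-\dim_\K\mathfrak n_\Phi$.
\end{fed}

\noindent The index of a real critical design does not change when it is regarded as a complex design.

\begin{lem}\label{index}
Let $\Phi=U\cdot\Phi_0$ be critical.
\begin{enumerate}
\item $L(\cN_\Phi)=\mathfrak n_\Phi$. Hence $\ind\Phi=\dim(\cN_\Phi\cap\ker L)\ge0$.
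\item If $\ind\Phi>0$, then $U$ is a strict saddle of $f$.
\end{enumerate}
\end{lem}
\begin{proof}
Matrix entries refer to the bases of Definition \ref{defind}.

1. The inclusion $L(\cN_\Phi)\subseteq\mathfrak n_\Phi$ follows from the second identity in Eq.~\eqref{dual}. Let $Y\in\mathfrak n_\Phi$ satisfy $\tau(L(Z)Y^*)=0$ for all $Z\in\cN_\Phi$, and let $y_{ikl}$ be the entries of $\pi_i(Y)$. They vanish on concordant triples by Eq.~\eqref{dual}. Since $Y\in\mathfrak n_\Phi$, they also vanish unless $b_{ik}>b_{il}$. So $y_{ikl}\ne0$ implies $a_{ik}\le a_{il}$, and
$$ \tau\big(S[Y,Y^*]\big)=\sum_i\tr\big(A_i[\pi_i(Y),\pi_i(Y)^*]\big)=\sum_{i,k,l}(a_{ik}-a_{il})|y_{ikl}|^2\le0. $$
On the other hand, writing $Y_{\gamma\gamma'}=P_\gamma YP_{\gamma'}$,
$$ \tau\big(S[Y,Y^*]\big)=\sum_{\gamma>\gamma'}(\gamma-\gamma')\,\tau\big(Y_{\gamma\gamma'}Y_{\gamma\gamma'}^*\big). $$
Therefore $Y=0$, which proves surjectivity.

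2. Take $0\ne Z\in\cN_\Phi$ with $L(Z)=0$. Let $X_i$ be the skew-adjoint operator with entries
$$ x_{ikl}=\frac{z_{ikl}}{a_{il}-a_{ik}},\qquad x_{ilk}=-\overline{x_{ikl}}\qquad\text{for concordant }(i,k,l), $$
and with all other entries zero. Then $[X_i,A_i]=Z_i+Z_i^*$. Along $e^{tX}\cdot\Phi$ we thus have $\dot S(0)=L(Z)+L(Z)^*=0$, and so
$$ \frac{d^2}{dt^2}f(e^{tX}U)\Big|_{t=0}=\tau\big(S\ddot S(0)\big)=\sum_i\tr\big(B_i[X_i,Z_i+Z_i^*]\big)=-2\sum\frac{b_{ik}-b_{il}}{a_{ik}-a_{il}}\,|z_{ikl}|^2<0, $$
where the last sum runs over the concordant triples.
\end{proof}

\noindent The next theorem is the central step. It turns the vanishing of the index at one design into inequalities that hold on all of $\cD$.

\begin{teo}\label{rigid}
Let $\Phi$ be critical with $\ind\Phi=0$. Then $S_\Phi\prec S_\Psi$ for every $\Psi\in\cD$, and the majorization is strict unless $\cM_\Psi=\cM_\Phi$.
\end{teo}
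\begin{proof}
Regarding real designs as complex ones, we may assume that $\K=\C$. For a subspace $W=\bigoplus_jW_j$ of $\cH$, with $W_j\subseteq\C^{d_j}$, let $W^{(i)}=\bigoplus_j(W_j)^{r_{ij}}\subseteq\cH_i$. This is the range of $\pi_i(P_W)$. Put
$$ E_i(t)=\spn\{u_{ik}:a_{ik}>t\},\qquad F_i(t)=\spn\{u_{ik}:b_{ik}>t\}. $$
Fix $c\in\R$ and let $V=\bigoplus_jV_j$ be the spectral subspace of $S_\Phi$ for $(c,\infty)$. Then $V^{(i)}=F_i(c)$.

\pausa
{\it Claim.} For every $h=(h_i)_i\in G:=\prod_iGL(\cH_i)$ there is $W=\bigoplus_jW_j$, with $\dim W_j=\dim V_j$ for all $j$, such that
\begin{equation}\label{schubert}
\dim\big(W^{(i)}\cap h_iE_i(t)\big)\ge\dim\big(V^{(i)}\cap E_i(t)\big)\qquad\text{for } i\in\I_n,\ t\ge0.
\end{equation}

These are finitely many conditions, each given locally by the vanishing of minors. They define a Zariski closed subset of $X\times G$, where $X$ is the product of the Grassmannians of subspaces of dimension $\dim V_j$ in $\C^{d_j}$. By Theorem \ref{elim}, it suffices to prove the claim for $h$ near the identity.

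Let $\mathcal P_i$ be the group of invertible operators that preserve every $E_i(t)$, and $\mathcal Q_i$ the group of those that preserve every $F_i(t)$. They are open subsets of
$$ \mathfrak p_i=\spn\{u_{ik}u_{il}^*:a_{ik}\ge a_{il}\}\quad\text{and}\quad\mathfrak q_i=\spn\{u_{ik}u_{il}^*:b_{ik}\ge b_{il}\}, $$
respectively. With $\cA^\times$ the group of invertible elements of $\cA$, consider
$$ \Theta:\cA^\times\times\prod_i\mathcal Q_i\times\prod_i\mathcal P_i\to G,\qquad\Theta(g,q,p)=\big(\pi_i(g)\,q_i\,p_i\big)_i. $$
The range of its differential at the identity consists of the tuples $(\pi_i(Y)+Y'_i+Y''_i)_i$ with $Y\in\cA$, $Y_i'\in\mathfrak q_i$ and $Y''_i\in\mathfrak p_i$. Suppose that $Z$ annihilates this range under the pairing $\sum_i\tr(Z_i\,\cdot\,)$. Since $\tr(Z_iu_{ik}u_{il}^*)=z_{ilk}$, annihilating all $\mathfrak p_i$ and $\mathfrak q_i$ means that $Z\in\cN_\Phi$. By Eq.~\eqref{dual}, annihilating all $(\pi_i(Y))_i$ means that $L(Z)=0$. Since $\ind\Phi=0$, Lemma \ref{index} gives $Z=0$. So the differential is onto, and the image of $\Theta$ contains a neighborhood of the identity.

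For $h=\Theta(g,q,p)$ take $W=gV$. Then $W^{(i)}=\pi_i(g)q_iV^{(i)}$ and $h_iE_i(t)=\pi_i(g)q_iE_i(t)$, so Eq.~\eqref{schubert} holds with equality. The claim is proved.

\pausa
Now write $\Psi=U\cdot\Phi$ and apply the claim to $h=U$. We have $A_i=\int_0^\infty P_{E_i(t)}\,dt$. Also, $\tr(P_EP_F)\ge\dim(E\cap F)$ for all subspaces $E,F$, with equality if the projections commute. Hence
\begin{align*}
\tau(S_\Psi P_W)&=\sum_i\int_0^\infty\tr\big(P_{U_iE_i(t)}P_{W^{(i)}}\big)\,dt\\
&\ge\sum_i\int_0^\infty\dim\big(V^{(i)}\cap E_i(t)\big)\,dt=\sum_i\tr\big(A_iP_{V^{(i)}}\big)=\tau(S_\Phi P_V).
\end{align*}
Since $\tau(P_W)=\tau(P_V)$, it follows that
\begin{equation}\label{chain}
\tau\big((S_\Psi-c)_+\big)\ge\tau\big((S_\Psi-c)P_W\big)\ge\tau\big((S_\Phi-c)P_V\big)=\tau\big((S_\Phi-c)_+\big).
\end{equation}
As $c$ is arbitrary and $\tau(S_\Psi)=\sum_{i,k}\alpha_{ik}=\tau(S_\Phi)$, we get $S_\Phi\prec S_\Psi$.

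If the majorization is not strict, equality holds throughout Eq.~\eqref{chain}. When $c$ is not an eigenvalue of $S_\Psi$, the first equality forces $W$ to be the spectral subspace of $S_\Psi$ for $(c,\infty)$. So for every $j$ and every such $c$, the matrices $(S_\Psi)_j$ and $(S_\Phi)_j$ have the same number of eigenvalues greater than $c$. Thus $\cM_\Psi=\cM_\Phi$.
\end{proof}

\noindent We can now solve problems P1--P3.

\begin{teo}\label{main}
Let $\K=\R$ or $\C$, and let $\alpha$, $\dd$, $R$ and $w$ be arbitrary.
\begin{enumerate}
\item Optimal designs exist. There is a list $\cM\op=(\mu_j\op)_{j\in\I_m}$, the same for both fields, such that $\Phi$ is optimal if and only if $\cM_\Phi=\cM\op$.
\item If $\Phi$ is not optimal, there is a continuous path $U:[0,1]\to\cU$ such that $U(0)=I$, the design $U(1)\cdot\Phi$ is optimal, and
$$ S_{U(t')\cdot\Phi}\prec S_{U(t)\cdot\Phi}\quad\text{strictly, for all } 0\le t<t'\le1. $$
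\item If $\varphi$ is strictly convex, every local minimizer of $\pot$ is optimal. No differentiability of $\varphi$ is required.
\item A design is optimal if and only if it is critical of index $0$.
\item The flow \eqref{bracket} converges to an optimal design for all starting points in an open subset of $\cD$ of full measure.
\end{enumerate}
\end{teo}
\begin{proof}
1 and 4. The function $f$ attains its minimum. By Lemmas \ref{flow} and \ref{index}, each minimizer gives a critical design of index $0$. Every such design is optimal by Theorem \ref{rigid}, and every optimal design minimizes $f$ by Lemma \ref{maj}. Theorem \ref{rigid} also shows that all optimal designs have the same spectra, and any design with these spectra is clearly optimal. A real optimal design is critical of index $0$ as a complex design too, so $\cM\op$ does not depend on the field.

2. If $\gamma$ is an eigenvalue of the frame operator of a critical design, then
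$$\gamma\,\tau(P_\gamma)=\sum_i\tr\big(A_i\pi_i(P_\gamma)\big).$$
The right side is a sum of some of the numbers $\alpha_{ik}$, and $\tau(P_\gamma)$ takes finitely many values. So $f$ has finitely many critical values.

Take $\Phi_0=\Phi$ and start at $U=I$. If this point is not critical, follow its trajectory to the limit, which is a critical point by Theorem \ref{dyn}. A critical point whose design is not optimal is a strict saddle, by item 4 and Lemma \ref{index}. By Theorem \ref{dyn}, a non-constant trajectory leaves it and ends at a critical point with a smaller value of $f$. After finitely many such steps we reach an optimal design.

Each trajectory used, together with its limit points, is a continuous arc. Along it $f$ strictly decreases, and $S$ decreases for $\prec$ by Lemma \ref{flow} and continuity. These majorizations are strict because the values of $\tau(S^2)$ differ. Concatenating the arcs gives the path.

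3. If $\Phi$ is not optimal, then by Lemma \ref{maj} the path in item 2 stays in the domain of $\pot$, and $\pot$ strictly decreases along it.

5. By Theorem \ref{dyn}, almost every trajectory in $\cU$ converges to a critical point that is not a strict saddle, hence to a minimizer of $f$. A trajectory does so exactly when, at some finite time, $f$ is below all its non-minimal critical values. This is an open condition. Finally, the map $U\mapsto U\cdot\Phi_0$ is open and carries Haar measure to the invariant measure of $\cD$.
\end{proof}

\begin{cor}\label{initial}
Let $S^0\in\cA$ be selfadjoint. Items 1--3 of Theorem \ref{main} remain true if $S_\Phi$ is replaced by $S^0+S_\Phi$ throughout, including in the definitions of $\cM_\Phi$, $\pot$ and optimality.
\end{cor}
\begin{proof}
Adding a multiple of the identity, we may assume that $S^0\ge0$. Add $m$ steps, where step $n+j$ has a single channel, which serves task $j$, and has spectrum $w_j\la(S_j^0)$. A design $\Phi$ gives the enlarged design
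$$ \widehat\Phi=(A_1,\dots,A_n,w_1S_1^0,\dots,w_mS_m^0),\qquad\text{with}\qquad S_{\widehat\Phi}=S^0+S_\Phi. $$
Given unitaries $\widehat U=(U_1,\dots,U_{n+m})$, put $T=\bigoplus_jU_{n+j}\in\cA$ and $U'=(\pi_i(T)^*U_i)_{i\in\I_n}$. By Eq.~\eqref{dual},
$$ S_{\widehat U\cdot\widehat\Phi}=T\,(S^0+S_{U'\cdot\Phi})\,T^*. $$
So the two problems have the same attainable spectra, and $\Phi$ is optimal if and only if $\widehat\Phi$ is. This gives item 1. The continuous map $\widehat U\mapsto U'$ transfers the paths of item 2, and item 3 follows as before.
\end{proof}

\noindent By Lemma \ref{maj}, if some design provides a frame for every task, then so does every optimal design.

\subsection{Computing the optimal spectra}

We turn to problem P4. By the proof of Corollary \ref{initial}, the first two results below also cover initial data.

Keep $R$ and $w$ fixed and let the data $\Delta=(\alpha,\dd)$ vary. Some of the $d_j$, but not all, may now be zero. Call $\Delta$ \emph{tight} if it has a design whose frame operator is scalar. The scalar is necessarily
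$$ \gamma(\Delta)=\frac{\sum_{i,k}\alpha_{ik}}{\sum_jw_jd_j}\,. $$

\begin{fed}
A \emph{splitting} of $\Delta$ is a sequence of data $\Delta^\ell=(\alpha^\ell,\dd^\ell)$, $\ell\in\I_p$, such that $\sum_\ell\dd^\ell=\dd$, each list $\alpha_i$ is partitioned into the lists $\alpha_i^\ell$ of lengths $\sum_jr_{ij}d_j^\ell$, and $\gamma(\Delta^1)>\dots>\gamma(\Delta^p)$. It is \emph{good} if every $\Delta^\ell$ is tight and
\begin{equation}\label{count}
\sum_{\ell<\ell'}\ \sum_{i\in\I_n}\#\big\{(k,k'):\alpha^\ell_{ik}>\alpha^{\ell'}_{ik'}\big\}=\sum_{\ell<\ell'}\ \sum_{j\in\I_m}d_j^\ell\,d_j^{\ell'}.
\end{equation}
\end{fed}

\noindent The following recursion is analogous to Reineke's criterion for the existence of semistable representations of quivers \cite{Rei}.

\begin{teo}\label{recursion}
Good splittings exist, and each of them satisfies
$$ \mu_j\op=\big(\gamma(\Delta^1)\uno_{d_j^1},\dots,\gamma(\Delta^p)\uno_{d_j^p}\big)\quad\text{for } j\in\I_m. $$
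Moreover, $\Delta$ is tight if and only if it has no good splitting with $p\ge2$. Hence tightness and $\cM\op$ are determined in finitely many arithmetic steps, by recursion on $\sum_jd_j$.
\end{teo}
\begin{proof}
A critical design is the direct sum of its restrictions to the ranges of the projections $\pi_i(P_\gamma)$. These restrictions have scalar frame operators and define a splitting with tight pieces. Conversely, given a splitting with tight pieces, the direct sum of designs with scalar frame operators is critical. In both cases the two sides of Eq.~\eqref{count} are $\dim\cN_\Phi$ and $\dim\mathfrak n_\Phi$. The first assertion now follows from items 1 and 4 of Theorem \ref{main}. In particular, all good splittings have the same length $p$. The trivial splitting is good exactly when $\Delta$ is tight, which gives the second assertion.
\end{proof}

\noindent This recursion may examine exponentially many splittings. That can be avoided by gluing Horn cones, as is done for quivers in \cite{CCK,VW}.

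\begin{teo}\label{poly}
\begin{enumerate}
\item A list $(\mu_j)_{j\in\I_m}$ equals $\cM_\Phi$ for some design $\Phi$ if and only if there are vectors $\nu_{ijs}\in(\R_{\ge0}^{d_j})\da$, one for each channel, such that:
\begin{enumerate}
\item for each $i$, $\alpha_i$ is the spectrum of a sum $\sum_{j,s}C_{ijs}$ of selfadjoint matrices of size $N_i$ with $\la(C_{ijs})=(\nu_{ijs},0,\dots,0)$;
\item for each $j$, $w_j\mu_j$ is the spectrum of a sum $\sum_{i,s}D_{ijs}$ of selfadjoint matrices of size $d_j$ with $\la(D_{ijs})=\nu_{ijs}$.
\end{enumerate}
\item For rational $\alpha$ and $w$, the list $\cM\op$ can be computed exactly in time polynomial in $\sum_jd_j$ and the bit length of the lists $\alpha$, $R$ and $w$.
\end{enumerate}
\end{teo}
\begin{proof}
1. Given a design, write $A_i=T_i^*T_i$ with $T_i$ square, and divide $T_i$ into blocks of columns $T_{ijs}$ according to the channels. Put $C_{ijs}=T_{ijs}T_{ijs}^*$ and $D_{ijs}=T_{ijs}^*T_{ijs}$. These two matrices have the same nonzero eigenvalues. Moreover, $\sum_{j,s}C_{ijs}=T_iT_i^*$ has spectrum $\alpha_i$, and $\sum_{i,s}D_{ijs}=w_j(S_\Phi)_j$.

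Conversely, given $C_{ijs}$ and $D_{ijs}$, the singular value decomposition provides $T_{ijs}$ with $T_{ijs}T_{ijs}^*=C_{ijs}$ and $T_{ijs}^*T_{ijs}=D_{ijs}$. Assemble these blocks into $T_i$ and take $A_i=T_i^*T_i$.

2. By Theorem \ref{main} we may take $\K=\C$. Introduce variables for the spectra of the partial sums in (a) and (b). These conditions then become conditions on sums of two matrices, since solutions for consecutive partial sums can be matched by unitary conjugation. By Theorem \ref{hives}, the attainable spectra form a projection of an explicit rational polyhedron of polynomial size; note that each $\alpha_i$ is given as a list of length $N_i$. Minimize $\sum_jw_j\|\mu_j\|^2$ on this polyhedron, again by Theorem \ref{hives}. By Theorem \ref{main}, every minimizer has $(\mu_j)_j=\cM\op$.
\end{proof}

\noindent In rank one there is a closed formula. Its shape recalls Fujishige's lexicographically optimal base of a polymatroid \cite{Fuj}.

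\begin{teo}\label{vector}
Let $\alpha_i=(\beta_i,0,\dots,0)$ with $\beta_i>0$. Let $S^0\in\cA$ be selfadjoint, and let $\la_{1j}\le\dots\le\la_{d_jj}$ be the eigenvalues of $S_j^0$. For $J\subseteq\I_n$ put
$$ \rho_j(J)=\min\Big\{d_j,\sum_{i\in J}r_{ij}\Big\},\qquad H_J(c)=\sum_{i\in J}\beta_i-\sum_{j\in\I_m}w_j\sum_{k=1}^{\rho_j(J)}(c-\la_{kj})_+\,. $$
If $S=S^0+S_\Phi$ is optimal in the sense of Corollary \ref{initial}, then
\begin{equation}\label{closed}
\tau\big((S-c)_+\big)=\tau\big((S^0-c)_+\big)+\max_{J\subseteq\I_n}H_J(c)\qquad\text{for every }c\in\R.
\end{equation}
If $c$ is an eigenvalue of neither $S$ nor $S^0$, and $J$ attains the maximum, then the number of eigenvalues of $S_j$ greater than $c$ is
$$ \min\big\{d_j,\ \rho_j(J)+\#\{k:\la_{kj}>c\}\big\}. $$
\end{teo}
\begin{proof}
We may assume that $S^0\ge0$. Write $A_i=g_ig_i^*$. Fix $J$, and let $T\in\cA$ be the contribution to $S_\Phi$ of the steps in $J$. Then $0\le T\le S_\Phi$, $\tau(T)=\sum_{i\in J}\beta_i$, and $T_j$ has rank at most $\rho=\rho_j(J)$. By Weyl's inequalities, for $k\le d_j-\rho$ the $k$-th smallest eigenvalue of $S_j^0+T_j$ is at most $\la_{k+\rho,j}$. Hence
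\begin{align}
\tr(S_j-c)_+&\ge\tr(S_j^0+T_j-c)_+=\tr(S_j^0+T_j-c)+\tr(c-S_j^0-T_j)_+\notag\\
&\ge\tr T_j+\sum_k(\la_{kj}-c)+\sum_{k>\rho}(c-\la_{kj})_+\notag\\
&=\tr T_j+\tr(S_j^0-c)_+-\sum_{k\le\rho}(c-\la_{kj})_+\,.\label{task}
\end{align}
Summing with the weights $w_j$ gives the inequality $\ge$ in Eq.~\eqref{closed}.

For the converse we use that the enlarged design $\widehat\Phi$ is critical of index $0$. Thus $S^0$ commutes with $S$, each $g_i$ is an eigenvector of $\pi_i(S)$, and $L$ is injective on $\cN_{\widehat\Phi}$. Let $V=\bigoplus_jV_j$ be the spectral subspace of $S$ for $(c,\infty)$, and let $J=\{i\in\I_n:g_i\in V^{(i)}\}$. The remaining $g_i$ are orthogonal to $V^{(i)}$, so
\begin{equation}\label{upper}
\tau\big((S-c)_+\big)=\sum_{i\in J}\beta_i+\sum_jw_j\tr\big((S_j^0-c)P_{V_j}\big).
\end{equation}

We claim that the eigenvalues of $S_j^0|_{V_j}$ include $\la_{1j},\dots,\la_{\rho j}$, with multiplicities, where $\rho=\rho_j(J)$. This is clear if $V_j=\K^{d_j}$. Otherwise let $\la$ be the least eigenvalue of $S_j^0$ on $V_j^\perp$. Choose a corresponding unit eigenvector $y\in V_j^\perp$ that is also an eigenvector of $S_j$. Write $V_j=V'\oplus V''$, where $V'$ and $V''$ are the spectral subspaces of $S_j^0|_{V_j}$ for $(-\infty,\la]$ and $(\la,\infty)$. Let $y_{is}\in\cH_i$ be the copy of $y$ in channel $(j,s)$. For $i\in J$ this vector is orthogonal to $g_i$. Therefore $\cN_{\widehat\Phi}$ contains
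\begin{itemize}
\item the operators $g_iy_{is}^*$ at step $i$, for $i\in J$ and $1\le s\le r_{ij}$;
\item the operators $xy^*$ at step $n+j$, for $x\in V''$.
\end{itemize}
They span a space of dimension $\sum_{i\in J}r_{ij}+\dim V''$, which $L$ maps injectively into $\{xy^*:x\in V_j\}$. So $\dim V'\ge\rho$. The eigenvalues of $S_j^0$ are at most $\la$ on $V'$ and at least $\la$ on its orthogonal complement. This proves the claim. Consequently,
$$ \tr\big((S_j^0-c)P_{V_j}\big)\le\sum_{k\le\rho}(\la_{kj}-c)+\sum_{k>\rho}(\la_{kj}-c)_+=\tr(S_j^0-c)_+-\sum_{k\le\rho}(c-\la_{kj})_+\,. $$
Together with Eq.~\eqref{upper}, this proves Eq.~\eqref{closed}.

Finally, let $J$ be any maximizer at a point $c$ outside the two spectra. For this $J$ and each $j$, the inequality \eqref{task} holds at all real points and is an equality at $c$. Its two ends are differentiable at $c$, so their derivatives agree there. Thus $S_j$ has
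$$\#\{k:\la_{kj}>c\}+\#\{k\le\rho_j(J):\la_{kj}<c\}$$
eigenvalues greater than $c$, which is the stated number.
\end{proof}

\section{Final comments and examples}\label{final}

\subsection{On fusion frames and sums of orbits}

\begin{cor}\label{fusion}
Fix weights $v_i>0$ and dimensions $k_i\in\I_d$ with $\sum_ik_i\ge d$. Among the operators $S=\sum_iv_i^2P_{W_i}$, with $W_i\subseteq\K^d$ and $\dim W_i=k_i$, there is one whose spectrum $\mu\op$ is majorized by all the others. The vector $\mu\op$ has positive entries and does not depend on $\K$. If $\varphi$ is strictly convex on $[0,\infty)$ or on $(0,\infty)$, the local minimizers of $\tr\varphi(S)$ are exactly the systems with $\la(S)=\mu\op$.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} to the second case of Remark \ref{vectors}. Some system spans $\K^d$, so $\mu\op$ has positive entries by Lemma \ref{maj}.
\end{proof}

\noindent The choice $\varphi(x)=x^2+x^{-2}$ identifies $\mu\op$ with the vector $\la_{\mathbf v}$ of \cite{MRS12}, and proves the conjecture made there. The choice $\varphi(x)=x^2$ extends the result of \cite{NS} on local minimizers to arbitrary weights, without assuming that a tight fusion frame exists.

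\begin{cor}
Let $C$ be a selfadjoint matrix of size $d$, and let $A_1,\dots,A_n$ range over the selfadjoint matrices of size $d$ with prescribed spectra. There is a tuple that minimizes $N(C-\sum_iA_i)$ for all unitarily invariant norms $N$ at once. If $N$ is strictly convex, every local minimizer is such a tuple.
\end{cor}
\begin{proof}
After adding scalars we may assume that $A_i\ge0$. Apply Corollary \ref{initial} with $m=1$, $w_1=r_{i1}=1$ and $S^0=-C$. If $X\prec Y$, then $\la(X)$ is a convex combination of permutations of $\la(Y)$, so $N(X)\le N(Y)$. If the majorization is strict, this combination involves distinct vectors. Then $N(X)<N(Y)$ for strictly convex $N$, and the assertions follow from items 1 and 2.
\end{proof}

\subsection{A description by conditional expectations}

The problem of \cite{BMRS} is restated in Section 4.2 of that paper in terms of a pinching of a sum of rank-one matrices. Our results admit a similar description.

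Let $\mathcal B$ be any unital $*$-subalgebra of $M_N(\C)$, and let $\mathcal E$ be the trace preserving conditional expectation onto $\mathcal B$. Up to unitary equivalence, $\mathcal B=\{\bigoplus_jX_j^{\oplus r_j}:X\in\cA\}$ for suitable $\dd$ and $r_j\geq 1$. Take $r_{ij}=w_j=r_j$. Then all $\pi_i$ equal one map $\pi$, we have $\tau=\tr\circ\,\pi$, and Eq.~\eqref{dual} gives $\pi(S_\Phi)=\mathcal E(\sum_iA_i)$. Hence, for arbitrary selfadjoint matrices $A_1,\dots,A_n$, the set
$$ \Big\{\la\Big(\mathcal E\Big(\sum_iU_iA_iU_i^*\Big)\Big):\ U_i\text{ unitary}\Big\} $$
has a least element for majorization. This covers pinchings, normalized partial traces, and averages over unitary representations of compact groups.

\begin{rem}
The statement fails for general trace preserving completely positive maps. Consider
$$A\mapsto a_{11}\operatorname{diag}\big(\tfrac12,\tfrac12,0\big)+(a_{22}+a_{33})\operatorname{diag}\big(\tfrac23,\tfrac16,\tfrac16\big)\qquad\text{on } M_3(\C).$$
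The images of the rank-one projections have spectra $(\frac12+\frac t6,\frac12-\frac t3,\frac t6)$ with $0\le t\le1$. Both the largest and the smallest entry strictly increase with $t$, so no two of these spectra are comparable.
\end{rem}

\subsection{Examples}

In both examples $w=\uno_m$ and $S^0=0$.

\begin{exa}
Let $\dd=(3,1)$, $n=2$ and $r_{ij}=1$, with $\alpha_1=(1,1,1,0)$ and $\alpha_2=(1,1,0,0)$. Consider the splitting
$$ \dd^1=(2,1),\quad\alpha_1^1=\alpha_2^1=(1,1,0);\qquad\dd^2=(1,0),\quad\alpha_1^2=(1),\quad\alpha_2^2=(0). $$
The second piece is tight with $\gamma=1$. The first is tight with $\gamma=4/3$, as shown by $A_i=I-g_ig_i^*$ with $g_1=(\sqrt{2/3},0,\sqrt{1/3})$ and $g_2=(0,\sqrt{2/3},\sqrt{1/3})$. Both sides of Eq.~\eqref{count} equal $2$. Therefore
$$\mu_1\op=\big(\tfrac43,\tfrac43,1\big)\qquad\text{and}\qquad\mu_2\op=\big(\tfrac43\big).$$
If the two projections were replaced by five unconstrained unit vectors, Theorem \ref{vector} would give the constant spectrum $5/4$. So the optimum cannot be found by breaking each step into steps of rank one.
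\end{exa}

\begin{exa}
By Eq.~\eqref{closed}, in rank one the optimal eigenvalues are the slopes of the least concave majorant of the points $\big(\sum_j\rho_j(J),\sum_{i\in J}\beta_i\big)$, $J\subseteq\I_n$. The horizontal lengths of its segments are their multiplicities. Take
$$\beta=(20,\,19.5,\,10,\,5,\,4.5,\,3,\,2.4,\,2)\qquad\text{and}\qquad\dd=(5,4,4,3,2).$$
If all $r_{ij}=1$, the vertices are $(0,0)$, $(5,20)$, $(10,39.5)$ and $(18,66.4)$. We recover the values $4$, $3.9$ and $3.3625$ found in \cite{BMRS}.

Suppose instead that the first step can serve only the first task, that is, $r_{1j}=0$ for $j>1$. The vertices become $(0,0)$, $(1,20)$, $(6,39.5)$ and $(18,66.4)$. The optimal eigenvalues are then $20$, $3.9$ and $269/120$, with multiplicities $1$, $5$ and $12$.
\end{exa}

{\small
\begin{thebibliography}{99}

\bibitem{AB} M.F. Atiyah, R. Bott, The Yang--Mills equations over Riemann surfaces. Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

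\bibitem{BMRS} M.J. Benac, P. Massey, M. Ruiz, D. Stojanoff, Optimal frame designs for multitasking devices with weight restrictions. arXiv:1705.03376.

\bibitem{BMRS2} M.J. Benac, P. Massey, M. Ruiz, D. Stojanoff, Optimal $(\alpha,\dd)$-multi-completion of $\dd$-designs. Appl. Comput. Harmon. Anal. 62 (2023).

\bibitem{BRR} M.J. Benac, N.B. Rios, M. Ruiz, Best multi-valued approximants via multi-designs. arXiv:2212.12004.

\bibitem{BF} J.J. Benedetto, M. Fickus, Finite normalized tight frames. Adv. Comput. Math. 18 (2003), 357--385.

\bibitem{Bhat} R. Bhatia, Matrix Analysis. Springer, 1997.

\bibitem{Bro} R.W. Brockett, Dynamical systems that sort lists, diagonalize matrices, and solve linear programming problems. Linear Algebra Appl. 146 (1991), 79--91.

\bibitem{CCK} C. Chindris, B. Collins, D. Kline, Hive-type polytopes for quiver multiplicities and the membership problem for quiver moment cones. arXiv:2211.01990.

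\bibitem{Fuj} S. Fujishige, Lexicographically optimal base of a polymatroid with respect to a weight vector. Math. Oper. Res. 5 (1980), 186--196.

\bibitem{Ful} W. Fulton, Eigenvalues, invariant factors, highest weights, and Schubert calculus. Bull. Amer. Math. Soc. 37 (2000), 209--249.

\bibitem{HW} M. Harada, G. Wilkin, Morse theory of the moment map for representations of quivers. arXiv:0807.4734.

\bibitem{Har} J. Harris, Algebraic Geometry: A First Course. Springer, 1992.

\bibitem{HLM} S.B. Heineken, J.P. Llarena, P.M. Morillas, On the minimizers of the fusion frame potential. arXiv:1605.02200.

\bibitem{Kel} A. Kelley, The stable, center-stable, center, center-unstable, unstable manifolds. J. Differential Equations 3 (1967), 546--570.

\bibitem{Kir} F. Kirwan, Cohomology of Quotients in Symplectic and Algebraic Geometry. Princeton University Press, 1984.

\bibitem{KT} A. Knutson, T. Tao, Honeycombs and sums of Hermitian matrices. Notices Amer. Math. Soc. 48 (2001), 175--186.

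\bibitem{KTK} M.K. Kozlov, S.P. Tarasov, L.G. Khachiyan, The polynomial solvability of convex quadratic programming. USSR Comput. Math. Math. Phys. 20 (1980), no. 5, 223--228.

\bibitem{Lee} J.D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M.I. Jordan, B. Recht, First-order methods almost always avoid strict saddle points. Math. Program. 176 (2019), 311--337.

\bibitem{LPS} C.K. Li, Y.T. Poon, T. Schulte-Herbr\"uggen, Least-squares approximation by elements from matrix orbits achieved by gradient flows on compact Lie groups. arXiv:0812.1817.

\bibitem{Loj} S. \L ojasiewicz, Sur les trajectoires du gradient d'une fonction analytique. Seminari di Geometria 1982--1983, Universit\`a di Bologna, 1984, 115--117.

\bibitem{MRiS1} P. Massey, N.B. Rios, D. Stojanoff, Local Lidskii's theorems for unitarily invariant norms. arXiv:1806.11436.

\bibitem{MRiS2} P. Massey, N.B. Rios, D. Stojanoff, Generalized frame operator distance problems. arXiv:1812.10365.

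\bibitem{MR} P. Massey, M. Ruiz, Minimization of convex functionals over frame operators. Adv. Comput. Math. 32 (2010), 131--153.

\bibitem{MRS10} P. Massey, M. Ruiz, D. Stojanoff, The structure of minimizers of the frame potential on fusion frames. J. Fourier Anal. Appl. 16 (2010); arXiv:0811.3159.

\bibitem{MRS12} P. Massey, M. Ruiz, D. Stojanoff, Duality in reconstruction systems. Linear Algebra Appl. 436 (2012); arXiv:1007.0430.

\bibitem{NS} T. Needham, C. Shonkwiler, Fusion frame homotopy and tightening fusion frames by gradient descent. arXiv:2208.11045.

\bibitem{OS} L. O'Shea, R. Sjamaar, Moment maps and Riemannian symmetric pairs. Math. Ann. 317 (2000), 415--457.

\bibitem{Rei} M. Reineke, The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli. Invent. Math. 152 (2003), 349--368.

\bibitem{Sch} A. Schofield, General representations of quivers. Proc. London Math. Soc. 65 (1992), 46--64.

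\bibitem{Sja} R. Sjamaar, Convexity properties of the moment mapping re-examined. Adv. Math. 138 (1998), 46--91.

\bibitem{VW} M. Vergne, M. Walter, Moment cone membership for quivers in strongly polynomial time. arXiv:2303.14821.

\end{thebibliography}}
\end{document}
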